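\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hs}{\mathcal{H}_{G_0}}
\newcommand{\Zl}{\mathcal{Z}_{G_0}}
\newcommand{\Al}{\mathcal{A}_{G_0}}
\newcommand{\Dl}{\mathcal{D}_{G_0}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\yz}{\hat y_{G_0}}
\newcommand{\sharpP}{\textsc{\#P}}
\newcommand{\eps}{\varepsilon}

\title{An elementary approach to the zeros and the hardness of approximation
of the reliability polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bencs, Piombi and Regts showed that the zero locus, the activity locus and the
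density locus of the series-parallel graphs generated by a two-terminal graph
have the same closure, and that approximating the reliability polynomial is
\sharpP-hard on the density locus. We give short proofs of both theorems. For
the first we determine the three loci, up to closure, in terms of a single
rational function. For the second we count connected spanning subgraphs by a
binary search on the interval $[1,2]$. A greedy expansion supplies all the
gadgets, and neither normal families nor algebraic number theory is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a graph, possibly with loops and parallel edges, and let
$\Con(G)$ be the collection of sets $A\subseteq E$ for which $(V,A)$ is
connected. If the edges fail independently with probability $p$, then the
surviving edges connect $V$ with probability
\begin{equation}\label{eq:R}
R(G;p)=\sum_{A\in\Con(G)}(1-p)^{|A|}p^{|E|-|A|}.
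\end{equation}
This is the \emph{reliability polynomial} of $G$.

Brown and Colbourn~\cite{BC92} found that the closure of its zeros, taken over
all connected graphs, contains the unit disk. Series-parallel graphs have no
zeros outside the closed disk, by a theorem of Wagner~\cite{Wag00}, but other
graphs do, as Royle and Sokal~\cite{RS04} discovered. On the computational side,
Vertigan~\cite{Ver05} proved that exact evaluation at an algebraic
$p\notin\{0,1\}$ is \sharpP-hard for planar graphs.

Bencs, Piombi and Regts~\cite{BPR25} recently linked the zeros to the complexity
of \emph{approximate} evaluation. Their paper has two main theorems, one
analytic and one computational. The purpose of this note is to prove both of
them, in full, by simpler means.

\subsection{Our contributions}
We adopt the terminology of~\cite{BPR25}. A \emph{two-terminal graph} is a
connected\footnote{In~\cite{BPR25} the polynomial $R$ is introduced for connected
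graphs, and connectedness is needed in the first theorem. If $G_0$ consists of
two isolated terminals, then $\Zl=\C$ and $\Al=\emptyset$.} graph $G$ with two
distinct vertices, the source $s$ and the sink $t$. A set of edges is a
\emph{split} if the spanning subgraph it forms has two components, one
containing $s$ and the other $t$. Summing over splits in~\eqref{eq:R} gives the
\emph{split reliability polynomial} $S(G;p)$ of Brown and Mol~\cite{BM17}. We put
\[
w_G(p)=\frac{S(G;p)}{R(G;p)},\qquad y_G(p)=1+(1-p)w_G(p),\qquad
\hat y_G(p)=1+\frac1{w_G(p)}.
\]
These are rational functions, with values in $\hat\C=\C\cup\{\infty\}$. The last
two are the \emph{effective} and the \emph{virtual edge interaction} of $G$.

The \emph{series composition} $G_1\bowtie G_2$ glues the sink of $G_1$ to the
source of $G_2$ and keeps the other two terminals. The \emph{parallel
composition} $G_1\parallel G_2$ glues source to source and sink to sink. Fix a
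two-terminal graph $G_0$. Let $\Hs$ consist of all graphs that these operations
produce from $G_0$ and from $G_0$ with its terminals interchanged. Write
$R_0(p)=R(G_0;p)$ and $S_0(p)=S(G_0;p)$, and set
\[
\E=\{p\in\C\mid R_0(p)+S_0(p)=0\},\quad
\Omega_\C=\{\zeta\in\C\setminus\R\mid |\zeta|>1\},\quad
\Omega_\R=(-\infty,-1).
\]
The \emph{zero locus}, \emph{activity locus} and \emph{density locus} are
\begin{align*}
\Zl&=\{p\in\C\setminus\E\mid R(G;p)=0\text{ for some }G\in\Hs\},\\
\Al&=\{p\in\C\setminus\E\mid \hat y_G(p)\in\Omega_\C\text{ for some }G\in\Hs\},\\
\Dl&=\{p\in\C\setminus\E\mid \{y_G(p)\mid G\in\Hs,\ R(G;p)\ne0\}
      \text{ is dense in }\C\}.
\end{align*}
Replacing $\C$ by $\R$ throughout the last two lines defines $\Al^\R$ and
$\Dl^\R$.

Theorem~1.1 of~\cite{BPR25} asserts that $\overline{\Zl}=\overline{\Al}$ and
$\Al\setminus\{p\mid R_0(p)=0\}\subseteq\Dl\subseteq\Al$. It is easier to prove
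more, namely that everything is decided by the one function $\yz$.

\begin{theorem}\label{thm:loci}
For every two-terminal graph $G_0$ the following hold.
\begin{itemize}
\item[(a)] $\Al=\Dl=\{p\in\C\setminus\E\mid \yz(p)\in\Omega_\C\}$ and
$\Al^\R=\Dl^\R=\{p\in\R\setminus\E\mid \yz(p)\in\Omega_\R\}$.
\item[(b)] $\overline{\Zl}=\overline{\Al}=\overline{\Dl}
=\{p\in\C\mid 1\le|\yz(p)|\le\infty\}$.
\end{itemize}
\end{theorem}

\subsection*{Hardness of approximation}
Let $\zeta\in\C\setminus\{0\}$ and $r>0$. A rational $q$ is an
\emph{$r$-abs-approximation} of $\zeta$ if $e^{-r}\le q/|\zeta|\le e^r$, and an
\emph{$r$-arg-approximation} of $\zeta$ if it is within $r$ of $\arg\zeta$
modulo $2\pi$. Every rational counts as an approximation of $0$. The problems
\textsc{Approx-Abs-Rel}$(p)$ and \textsc{Approx-Arg-Rel}$(p)$ take a graph $H$
as input and ask for a $0.25$-abs-approximation, respectively a
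$0.25$-arg-approximation, of $R(H;p)$. Hardness refers to polynomial-time Turing
reductions, with oracle answers of polynomial length.

The second theorem is~\cite[Theorem~1.5]{BPR25}. The statement there includes
the hypothesis $R_0(p)S_0(p)\neq0$, which turns out to hold automatically.

\begin{theorem}\label{thm:hard}
Let $G_0$ be a two-terminal graph and let $p\in\Dl\cup\Dl^\R$ be algebraic. Then
\textsc{Approx-Abs-Rel}$(p)$ and \textsc{Approx-Arg-Rel}$(p)$ are \sharpP-hard.
If $G_0$ is planar with both terminals on one face, then the two problems remain
\sharpP-hard for planar inputs.
\end{theorem}

For a single edge $K_2$ we have $\E=\emptyset$ and $\hat y_{K_2}(p)=1/p$. With
$\DD$ denoting the open unit disk, we thus recover~\cite[Corollary~1.6]{BPR25}.

\begin{corollary}
Both problems are \sharpP-hard for planar inputs at every algebraic
$p\in\DD\setminus[0,1)$.
\end{corollary}

\subsection*{Organization and approach}
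Section~\ref{sec:prel} contains the standard composition formulas. In
Section~\ref{sec:loci} we prove Theorem~\ref{thm:loci}. The proof
in~\cite{BPR25} uses the Montel--Carath\'eodory theorem and an analysis of
minimal graphs with a given zero. We use two older ideas in their place. One is
the invariance of a disk under series and parallel composition, from Sokal's
proof~\cite[Section~4.1, Remark~3]{Sok01} of Wagner's theorem. The other is the
family of cycles with bundled edges from~\cite{BC92}, a variant of which was
recently used by Buys~\cite{Buy26} for simple graphs. For density we use the same
graphs as~\cite{BPR25}, but select them greedily (Lemma~\ref{lem:greedy}).

In Section~\ref{sec:hard} we prove Theorem~\ref{thm:hard}. The greedy selection
converges exponentially fast, so it also replaces the covering by contracting
M\"obius transformations in~\cite{BPR25}. Following Bencs, Huijben and
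Regts~\cite{BHR24}, the reduction in~\cite{BPR25} computes $R(F;p)$ exactly at
the given point $p$. That requires a search in the complex plane, height and
root separation bounds, the reconstruction of minimal polynomials~\cite{KLL88},
and a treatment of ratios of the form $0/0$. We compute the integer $|\Con(F)|$
instead. All our ratios then lie in $[1,2]$, and none of these tools is needed.

The overall plan of this reduction is not new. Binary search for the zero of a
linear function is due to Goldberg and Jerrum~\cite{GJ14}, and was adapted to
norms by Goldberg and Guo~\cite{GG17}. Simulating real weights by complex ones
in order to reach an exact counting problem is the approach of Bez\'akov\'a,
Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS20} and of Galanis, Goldberg
and Herrera-Poyatos~\cite{GGH22}. Greedy implementations of real weights appear
in~\cite{GJ12}. In~\cite{BGGS20,GGH22} the simulation takes substantial work.
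Our point is that for the reliability polynomial it comes down to the law of
cosines, because $w_G$ is additive under series composition.

Beyond textbook facts, the only result we quote is that counting the connected
spanning subgraphs of a planar graph is \sharpP-hard. This is the case $p=1/2$
of the theorem of Vertigan on which~\cite{BPR25} also relies.

\section{Preliminaries}\label{sec:prel}
The formulas in this section are well known, see e.g.~\cite{BM17,RS04,BPR25}.

\subsection{Compositions and substitutions}
\begin{lemma}\label{lem:comp}
Let $G_1,G_2$ be two-terminal graphs with polynomials $R_i$ and $S_i$. Then
\begin{align*}
R(G_1\bowtie G_2)&=R_1R_2,& S(G_1\bowtie G_2)&=R_1S_2+S_1R_2,\\
S(G_1\parallel G_2)&=S_1S_2,& (R+S)(G_1\parallel G_2)&=(R_1+S_1)(R_2+S_2).
\end{align*}
In particular $w_{G_1\bowtie G_2}=w_{G_1}+w_{G_2}$ and
$\hat y_{G_1\parallel G_2}=\hat y_{G_1}\hat y_{G_2}$.
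\end{lemma}
\begin{proof}
An edge set of $G_1\bowtie G_2$ is connected when both its parts are connected,
and a split when one part is connected and the other is a split. An edge set of
$G_1\parallel G_2$ is a split when both parts are splits. It joins every vertex
to a terminal, that is, it is connected or a split, when both parts do so. All
these conditions are also necessary.
\end{proof}

To \emph{substitute} a two-terminal graph $G$ for an edge $e$, we delete $e$ and
glue the terminals of a copy of $G$ to the ends of $e$.

\begin{lemma}\label{lem:subst}
Let $F'$ be obtained from a graph $F$ by substituting for each edge $e$ a
two-terminal graph $G_e$ with $R(G_e;p)\neq0$. Then
\[
R(F';p)=\prod_{e\in E(F)}R(G_e;p)\cdot
\sum_{A\in\Con(F)}\ \prod_{e\in E(F)\setminus A}w_{G_e}(p).
\]
\end{lemma}
\begin{proof}
An edge set of $F'$ is connected if and only if its part in each $G_e$ is
connected or a split, and the set $A$ of those $e$ for which it is connected
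belongs to $\Con(F)$. The edge sets with a given $A$ contribute
$\prod_{e\in A}R(G_e;p)\prod_{e\notin A}S(G_e;p)$.
\end{proof}

If $G_0$ is planar with both terminals on one face, then so is every member of
$\Hs$. Substituting such graphs into a planar graph preserves planarity, since
$G_e$ can be drawn in a thin neighbourhood of $e$.

\subsection{Chains}
Let $B_n$ be the parallel composition of $n\geq1$ copies of $G_0$. A
\emph{chain} is a graph $G=B_{n_1}\bowtie\dots\bowtie B_{n_k}\in\Hs$ with
$k\ge1$. Suppose that $p\notin\E$ and that $z=\yz(p)$ satisfies $1<|z|<\infty$.
Then $S_0(p)\neq0$, as otherwise $R_0(p)\ne0$ and $z=\infty$.
Lemma~\ref{lem:comp} gives $S(B_n;p)=S_0(p)^n$ and $R(B_n;p)=S_0(p)^n(z^n-1)$,
and hence
\begin{equation}\label{eq:chain}
R(G;p)=\prod_{j=1}^kS_0(p)^{n_j}(z^{n_j}-1)\neq0,\qquad
w_G(p)=\sum_{j=1}^k\frac1{z^{n_j}-1}.
\end{equation}

\section{Zeros, activity and density}\label{sec:loci}
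This section is devoted to Theorem~\ref{thm:loci}. We first record what
compositions cannot achieve.

\begin{lemma}\label{lem:invariant}
For each $G\in\Hs$ there is a rational function $\varphi_G$ with real
coefficients that maps each of $\DD$ and $(1,\infty)$ into itself and satisfies
$\hat y_G=\varphi_G\circ\yz$.
\end{lemma}
\begin{proof}
For $G_0$, with either order of the terminals, take the identity. In view of
Lemma~\ref{lem:comp} we continue inductively by
\[
\varphi_{G_1\parallel G_2}=\varphi_{G_1}\varphi_{G_2},\qquad
\frac1{\varphi_{G_1\bowtie G_2}-1}=\frac1{\varphi_{G_1}-1}+\frac1{\varphi_{G_2}-1}.
\]
The sets $\DD$ and $(1,\infty)$ are closed under multiplication. Their images
under $\zeta\mapsto1/(\zeta-1)$ are $\{w\mid\operatorname{Re}w<-1/2\}$ and
$(0,\infty)$, which are closed under addition.
\end{proof}

\subsection{The activity locus and the density locus}
The next lemma is the source of all our gadgets, both here and in
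Section~\ref{sec:hard}.

\begin{lemma}\label{lem:greedy}
Let $\K\in\{\R,\C\}$ and $z\in\Omega_\K$. There is a constant $c\in(0,1)$ such
that for every $x\in\K$ with $0<|x|\le c$ some $n\geq1$ satisfies
\[
\Bigl|x-\frac1{z^n-1}\Bigr|\le(1-c)|x|\qquad\text{and}\qquad|z|^{-n}\ge c|x|.
\]
\end{lemma}
\begin{proof}
Put $u=1/z$. There is an $L$, independent of $x$, such that among any $L$
consecutive powers of $u$ one makes an angle of at most $\pi/3$ with $x$. If
$\K=\R$, then $u<0$ and $L=2$ will do. If $\K=\C$, then one of $u,u^2$ has an
argument $\theta$ with $0<|\theta|\le2\pi/3$. Repeated rotation by $\theta$
cannot jump over a closed arc of length $2\pi/3$, so
$L=2\lceil2\pi/|\theta|\rceil+1$ will do.

Let $c=|u|^L/16$. Choose such a power $u^n$ among the first $L$ powers that have
modulus at most $|x|/2$. Then $n\ge1$ and $8c|x|\le|u|^n\le|x|/2$. By the law of
cosines,
\[
|x-u^n|^2\le|x|^2-|x||u|^n+|u|^{2n}\le|x|^2-\tfrac12|x||u|^n\le(1-4c)|x|^2,
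\]
so $|x-u^n|\le(1-2c)|x|$. It remains to note that
\[
\Bigl|\frac1{z^n-1}-u^n\Bigr|=\frac{|u|^{2n}}{|1-u^n|}\le2|u|^{2n}
\le\frac{|x|^2}2\le c|x|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}(a)]
Let $\K\in\{\R,\C\}$, $p\in\K\setminus\E$ and $z=\yz(p)$. We must show that the
following are equivalent:
\begin{itemize}
\item[(1)] $z\in\Omega_\K$;
\item[(2)] the values $y_G(p)$ with $G\in\Hs$ and $R(G;p)\neq0$ are dense in $\K$;
\item[(3)] $\hat y_G(p)\in\Omega_\K$ for some $G\in\Hs$.
\end{itemize}
Since $R(G;1)=0$ for all $G\in\Hs$, and $y_G(p)=1+(1-p)w_G(p)$, statement (2) is
unchanged if we write $w_G$ for $y_G$.

Assume (1) and let $x\in\K\setminus\{0\}$. Take an integer $M\geq|x|/c$. Apply
Lemma~\ref{lem:greedy} to $x/M$, then to the remainder, and so on. The
remainders stay in $\K$ and shrink geometrically, so finite sums of numbers
$1/(z^n-1)$ come arbitrarily close to $x/M$. Repeating each term $M$ times, we
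get arbitrarily close to $x$. By~\eqref{eq:chain} this proves (2).

If (2) holds, then the values $\hat y_G(p)=1+1/w_G(p)$ meet every nonempty open
subset of $\K$. This gives (3).

Finally, by continuity each $\varphi_G$ preserves $\overline\DD$, $[1,\infty]$
and $\hat\R=\R\cup\{\infty\}$. It therefore preserves
$\hat\C\setminus\Omega_\C=\overline\DD\cup\hat\R$ as well as
$\hat\R\setminus\Omega_\R=[-1,1]\cup[1,\infty]$. As $\hat y_G(p)=\varphi_G(z)$,
statement (3) implies (1).
\end{proof}

\subsection{The zero locus}
\begin{lemma}\label{lem:zeros}
Let $p\in\C\setminus\E$ and $z=\yz(p)$.
\begin{itemize}
\item[(i)] If $|z|<1$, then $p\notin\Zl$.
\item[(ii)] If $z^n=-m$ for integers $n\ge1$ and $m\geq2$, then $p\in\Zl$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $G\in\Hs$, the rational function $R(G)/S(G)=\hat y_G-1$ has neither a
zero nor a pole at $p$, by Lemma~\ref{lem:invariant}. So if one of $R(G;p)$ and
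$S(G;p)$ is nonzero, both are. This is the case for $G_0$, because $p\notin\E$.
It follows for all $G\in\Hs$ by induction, since $R$ is multiplicative under
series composition and $S$ under parallel composition.

(ii) Substitute $B_n$ for each edge of a cycle of length $m+1$. With two
consecutive vertices of the cycle as terminals, the resulting graph $G$ is in
$\Hs$. A connected edge set of the cycle omits at most one edge, so by
Lemma~\ref{lem:subst} and~\eqref{eq:chain},
\[
R(G;p)=R(B_n;p)^{m+1}\Bigl(1+\frac{m+1}{z^n-1}\Bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}(b)]
By Lemma~\ref{lem:zeros}(i) and part (a), the closed set
$X=\{p\in\C\mid 1\le|\yz(p)|\le\infty\}$ contains $\Zl$ and $\Al=\Dl$. We show
that these sets are dense in $X$.

The solutions of the equations $\zeta^n=-m$, with $n\ge1$ and $m\geq2$, are
dense in $Y=\{\zeta\in\C\mid|\zeta|>1\}$. Indeed, for $r>1$ and
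$m=\lceil r^n\rceil$ they are $n$ equally spaced points on a circle whose radius
tends to $r$ as $n\to\infty$. The set $\Omega_\C$ is dense in $Y$ as well.

Since $G_0$ is connected, $R_0(0)=1$, $S_0(0)=0$ and $S_0(1/2)>0$. Hence $\E$ is
finite and $\yz$ is not constant. Let $U$ be an open set that meets $X$. By the
open mapping theorem $\yz(U)\cap Y$ is open and nonempty, and it stays so after
we remove the finite set $\yz(\E)$. Thus $U$ contains a point of $\Zl$ by
Lemma~\ref{lem:zeros}(ii), and a point of $\Al$ by part (a).
\end{proof}

\section{From density to hardness}\label{sec:hard}
We now prove Theorem~\ref{thm:hard}. Fix $G_0$ and $p$ as in its statement, and
assume that we have an oracle for one of the two approximation problems. By
Theorem~\ref{thm:loci}(a) we have $p\notin\E$ and
$z=\yz(p)\in\Omega_\C\cup\Omega_\R$. So Lemma~\ref{lem:greedy}
and~\eqref{eq:chain} apply, and in particular $R_0(p)S_0(p)\neq0$. Implicit
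constants may depend on $G_0$ and $p$.

The plan is to write $N(F)=|\Con(F)|$ as a telescoping product of ratios
$\rho\in[1,2]$. Using chains, we make the oracle estimate $N(F)(\rho-x)$ for
rational numbers $x$ of our choice. This lets us locate each $\rho$ so precisely
that $N(F)$ can be found by rounding.

\subsection{Exact counting}
For a connected graph $F$, the number $N(F)$ is the value $T(F;1,2)$ of the
Tutte polynomial. Vertigan~\cite{Ver05} proved that evaluating $T$ on planar
graphs at a fixed algebraic point $(x,y)$ is \sharpP-hard, unless
$(x-1)(y-1)\in\{1,2\}$ or $(x,y)$ is one of $(1,1)$, $(-1,-1)$,
$(\omega,\omega^2)$, $(\omega^2,\omega)$, where $\omega=e^{2\pi i/3}$. As $T$ is
multiplicative over components, we have the following special case.

\begin{theorem}[Vertigan]\label{thm:vertigan}
Computing $N(F)$ for connected planar graphs $F$ is \sharpP-hard.
\end{theorem}

\subsection{Constructing chains}
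Being a fixed algebraic number, $p$ can be computed to $b$ binary places in time
polynomial in $b$. The same then holds for $S_0(p)$ and $z$. Since
$|z^n-1|\ge|z|-1$, the numbers $z^n-1$ and $1/(z^n-1)$ can be computed to $b$
places in time polynomial in $b$ and $n$. Below, rational inputs are given in
binary.

\begin{lemma}\label{lem:construct}
Given rationals $x$ and $\eps$ with $1/2\le|x|\le3$ and $0<\eps<1/2$, we can
construct in polynomial time a chain $G=B_{n_1}\bowtie\dots\bowtie B_{n_k}$ with
$|w_G(p)-x|\le\eps$. Here $k$ and all $n_j$ are $O(\log(1/\eps))$.
\end{lemma}
\begin{proof}
We carry out the greedy expansion numerically. Fix an integer $M\ge3/c$, put
$\eps'=\eps/M$, and start with the remainder $r=x/M$. All moduli are computed
with an error of at most $c\eps'/8$. If the computed value of $|r|$ is at most
$3\eps'/4$, we stop, and then $|r|\le\eps'$.

Otherwise $|r|>\eps'/2$, so the index provided by Lemma~\ref{lem:greedy}
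satisfies $|z|^{-n}\geq c\eps'/2$ and is thus $O(\log(1/\eps))$. We try all $n$
in this range, and subtract from $r$ the term $1/(z^n-1)$ that leaves the
smallest computed modulus. The new remainder has modulus at most
$(1-c)|r|+c\eps'/4\le(1-c/2)|r|$.

We therefore stop after $O(\log(1/\eps))$ steps, and after at least one because
$|x|>\eps$. By~\eqref{eq:chain}, using each chosen index $M$ times gives the
required chain.
\end{proof}

\subsection{Locating a ratio}
Let $F$ be a connected planar graph with $m$ edges, and let $e$ be an edge that
is not a loop. Let $F^*$ be obtained by identifying the ends of $e$ and keeping
all $m$ edges. Then $F^*$ is connected and planar. We have
$\Con(F)\subseteq\Con(F^*)$, while $A\mapsto A\cup\{e\}$ is an at most
two-to-one map from $\Con(F^*)$ to $\Con(F)$. Hence
\[
\rho:=\frac{N(F^*)}{N(F)}\in[1,2].
\]

\begin{lemma}\label{lem:query}
Given $F$, $e$ and rationals $x\in[1/2,3]$ and $\delta\in(0,1)$, we can find in
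polynomial time, with one oracle call, a $0.3$-approximation (abs or arg,
according to the oracle) of a complex number $Q_x$ that satisfies
\[
\Bigl|\frac{Q_x}{N(F)}-(\rho-x)\Bigr|\le\delta.
\]
If $G_0$ is planar with both terminals on one face, then the queried graph is
planar.
\end{lemma}
\begin{proof}
Let $\eta=\delta/(12(m+1)2^m)$. By Lemma~\ref{lem:construct} we can construct
chains $G$ and $G'$ such that $w=w_G(p)$ is within $\eta$ of $1$ and
$w'=w_{G'}(p)$ is within $\eta$ of $-x$. Add to $F$ a new edge $f$ parallel to
$e$. Substitute $G'$ for $f$ and $G$ for every other edge, and call the result
$H$. It has polynomial size, and it is planar under the stated condition on
$G_0$.

Put $\lambda=R(G;p)^mR(G';p)\neq0$ and $Q_x=R(H;p)/\lambda$. For
$A\subseteq E(F)$, the set $A\cup\{f\}$ is connected exactly when
$A\in\Con(F^*)$. So Lemma~\ref{lem:subst} gives
\[
Q_x=\sum_{A\in\Con(F^*)}w^{m-|A|}+\sum_{A\in\Con(F)}w'w^{m-|A|}.
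\]
At $(w,w')=(1,-x)$ the right-hand side would equal $N(F)(\rho-x)$. It has at
most $2^{m+1}$ terms, and each differs from its value at $(1,-x)$ by at most
$3((1+\eta)^{m+1}-1)\le6(m+1)\eta$. The total error is thus at most
$\delta\le\delta N(F)$.

By~\eqref{eq:chain}, $\lambda$ is a product of polynomially many factors
$S_0(p)$ and $z^n-1$, with $n$ polynomially bounded. We can compute each factor
with an exponentially small relative error, and so obtain a $0.05$-approximation
of $\lambda$ of either kind. We combine it with the oracle's
$0.25$-approximation of $R(H;p)$.
\end{proof}

\begin{lemma}\label{lem:search}
Given $F$, $e$ and a rational $\eps\in(0,1)$, we can use the oracle to find in
polynomial time a rational $\tilde\rho\in[1,2]$ with $|\tilde\rho-\rho|\le\eps$.
\end{lemma}
\begin{proof}
We maintain an interval $[a-r,a+r]$ containing $\rho$, starting with $[1,2]$. It
suffices to give a test that answers $+$ or $-$, and whose answer is the sign of
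$\rho-a$ whenever $|\rho-a|\ge r/2$. For then the answer $+$ allows us to
discard the left quarter of the interval, and the answer $-$ the right quarter.
After $O(1+\log(1/\eps))$ rounds the midpoint is the desired $\tilde\rho$. Each
round adds $O(1)$ bits to $a$ and $r$. Both tests below use
Lemma~\ref{lem:query} with $\delta=r/10$.

\emph{The argument oracle.} Let $\xi$ be the approximation obtained for $Q_a$.
Suppose that $|\rho-a|\geq r/2=5\delta$. Then $Q_a\neq0$, and its argument is
within $\arcsin(1/5)<0.21$ of that of $\rho-a$. So $\xi$ is within $0.51$ of
$\arg(\rho-a)\in\{0,\pi\}$ modulo $2\pi$. We compute $\cos\xi$ to within $1/2$
and answer with the sign of the result.

\emph{The norm oracle.} Let $x_\pm=a\pm6r/5\in[0.9,2.1]$, and let $q_\pm$ be the
approximations obtained for $Q_{x_\pm}$. We answer $+$ if $q_+<q_-$, and $-$
otherwise. Suppose that $r/2\le\rho-a\le r$. Then $0.2r\le|\rho-x_+|\le0.7r$ and
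$|\rho-x_-|\ge1.7r$, so
\[
0<|Q_{x_+}|\le0.8\,rN(F)\qquad\text{and}\qquad|Q_{x_-}|\ge1.6\,rN(F).
\]
Since $e^{0.6}<2$, it follows that $q_+<q_-$. By symmetry, $q_-<q_+$ if
$\rho-a\le-r/2$.
\end{proof}

\subsection{Telescoping}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $F_0$ be a connected planar graph with $m\geq1$ edges. As long as $F_{i-1}$
has more than one vertex, choose an edge that is not a loop and put
$F_i=F_{i-1}^*$ and $\rho_i=N(F_i)/N(F_{i-1})$. After $k\le m$ steps we reach a
single vertex with $m$ loops, for which $N(F_k)=2^m$. Therefore
\[
N(F_0)=2^m\prod_{i=1}^k\rho_i^{-1}.
\]
Use Lemma~\ref{lem:search} to find $\tilde\rho_i\in[1,2]$ within
$\eps=1/(4m2^m)$ of $\rho_i$. The numbers $\rho_i^{-1}$ and $\tilde\rho_i^{-1}$
lie in $(0,1]$ and differ by at most $\eps$, so
\[
\Bigl|N(F_0)-2^m\prod_{i=1}^k\tilde\rho_i^{-1}\Bigr|\le2^mk\eps\le\frac14.
\]
Rounding to the nearest integer yields $N(F_0)$ in polynomial time. If $G_0$ is
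planar with both terminals on one face, then all oracle calls were made on
planar graphs. Both assertions now follow from Theorem~\ref{thm:vertigan}.
\end{proof}

\section{Concluding remarks}
That $p$ is algebraic was used only to compute its digits. Theorem~\ref{thm:hard}
therefore holds, with the same proof, for every $p\in\Dl\cup\Dl^\R$ that can be
computed to $b$ binary places in time polynomial in $b$.

Theorem~\ref{thm:loci} also marks the limit of the series-parallel method. For a
fixed $G_0$, no composition has a zero outside
$\E\cup\{p\mid|\yz(p)|\geq1\}$. For the question, raised again
in~\cite{BPR25,Buy26}, whether reliability zeros are bounded, what matters is
thus the choice of $G_0$ and not the compositions built from it.

\end{document}
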